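\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,braket,hyperref}
\newcommand{\bs}{\boldsymbol}
\newcommand{\df}{\text{d}}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Discrete complete sets of Lorentz-invariant wave packets:\\
a quasicrystal in place of the von Neumann lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Lorentz-invariant wave packets of a massive particle resolve the identity when their centers are integrated over phase space. We show that packets at a single position, with momenta on an arbitrarily coarse lattice, already span the one-particle space. We then classify the phase-space lattices that give a stable expansion after rescaling, and prove that in three or more spatial dimensions there is none, whatever weights are used. In every dimension an explicit quasicrystal does give a stable discrete resolution of the identity, with finitely many packets per Planck cell.
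\end{abstract}

\tableofcontents

\section{Introduction}
A complete set of wave packets allows a quantum field to be expanded in normalizable states with a definite center in phase space. For Gaussian packets one needs only countably many centers, placed on a von Neumann lattice~\cite{vN}. A lattice with less than one point per Planck cell is incomplete, and every lattice gives a stable expansion once it is scaled to be fine enough; see Ref.~\cite{Heil} for a review.

The relativistic counterpart of the Gaussian is the packet $e^{-ip\cdot(X+i\sigma P)}$ of Kaiser~\cite{Kaiser}; see also Ref.~\cite{Naumov}. Oda and Wada~\cite{OW} gave its completeness relation in a manifestly Lorentz-invariant form, and found how its uncertainties depend on the momentum. Versions with spin are in Refs.~\cite{AGK,OW2}. All these relations integrate over a continuum of centers.

Here we strengthen the completeness of Ref.~\cite{OW} to discrete sets of the same packets. For every mass $m>0$ and width-squared $\sigma>0$, we prove three results in $d$ spatial dimensions.
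\begin{enumerate}
\item The packets with one fixed $X$, and with $\bs P$ on any lattice, are complete. This set has zero density in phase space.
\item A phase-space lattice gives a stable expansion after rescaling if and only if $\bs X^2/\sigma+|\bs X\cdot\bs P|$ stays away from zero on its nonzero points. We list these lattices for $d=1,2$. For $d\ge3$ there is none, and no periodic set of centers is stable.
\item For every $d$, an explicit quasicrystal gives a stable expansion. Its sum of projectors approximates the identity in operator norm faster than any power of the spacing.
\end{enumerate}

Let us separate these results from earlier work. Discrete Poincar\'e frames in $1+1$ dimensions are discussed in Ref.~\cite{AAG}. General theorems show that a continuous resolution of the identity contains \emph{some} stable discrete subfamily~\cite{FR,FS}, even a nearly tight one~\cite{Bownik}. They do not say whether a lattice can be used, and Refs.~\cite{FS,Bownik} do not construct the points. The closest work is that of Holighaus and Koliander~\cite{HK}, continued in Ref.~\cite{ZKH}, where badly approximable planar lattices are shown to sample one-dimensional wavelet transforms stably. The sufficiency part of our second result for $d=1$ is the analog of theirs. To our knowledge, the necessity, the classification for $d\ge2$, and the first and third results are new. Our Poisson summation follows Janssen's method for Gabor systems~\cite{Janssen}, which Matusiak extended to quasicrystals~\cite{Matusiak}.

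Section~\ref{review} fixes the notation, and Sec.~\ref{cell} gives the estimates that hold uniformly in the momentum. The three results are proved in Secs.~\ref{low}, \ref{lattice}, and \ref{quasi}. Appendix~\ref{bounds} contains the bounds on the master integral, and Appendix~\ref{two} completes the classification for $d=2$.

\section{Lorentz-invariant wave packet and frames}\label{review}
We first collect the known facts that we need.

\subsection{Wave packet}
We take $d\ge1$ and the signature $(-,+,\dots,+)$. We set $m=1$, so that $\sigma$ stands for $\sigma m^2$. Momenta are on-shell, $p^0=E_{\bs p}=\sqrt{1+\bs p^2}$, and the one-particle space is $L^2(\mathbb R^d,\df^d\bs p)$. We write $\nu:=(d-1)/2$ and $\K_n(\zeta):=\zeta^{-n}K_n(\zeta)$, with $K_n$ the modified Bessel function.

The normalized packet is
\begin{align}
\braket{\bs p|X,\bs P}=\frac{N_\sigma}{\sqrt{2E_{\bs p}}}\,e^{-ip\cdot(X+i\sigma P)},\qquad
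N_\sigma^{-2}=(2\pi)^\nu\K_\nu(2\sigma).
\end{align}
For a complex vector $\Xi$ whose real part is timelike and future-oriented, the master integral of Ref.~\cite{OW} and its $\Xi^0$ derivative are\footnote{For $d=1$, the first formula is the usual integral for $K_0$, continued analytically in $\Xi$.}
\begin{align}
\int\frac{\df^d\bs p}{2E_{\bs p}}e^{p\cdot\Xi}=(2\pi)^\nu\K_\nu(\|\Xi\|),\qquad
\int\df^d\bs p\,e^{p\cdot\Xi}=2(2\pi)^\nu\,\Xi^0\K_{\nu+1}(\|\Xi\|),
\label{master}
\end{align}
where $\|\Xi\|:=\sqrt{-\Xi^2}$ has a positive real part.

We put the centers on the hyperplane $X^0=0$, and write $z=(\bs X,\bs P)\in\mathbb R^{2d}$ and $\ket z$ for the packet. A Poincar\'e transformation carries each statement below to any other spacelike hyperplane, with the same constants. The completeness relation of Refs.~\cite{Kaiser,OW} is
\begin{align}
M_\sigma^2\int\frac{\df^{2d}z}{(2\pi)^d}\ket z\bra z=\hat1,\qquad
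M_\sigma^2:=\frac{K_\nu(2\sigma)}{K_{\nu+1}(2\sigma)}.
\label{continuous}
\end{align}

\subsection{Frames and lattices}
A countable set $\Lambda\subset\mathbb R^{2d}$ with weights $\mu_z\ge0$ gives a stable expansion, or a \emph{frame}, if
\begin{align}
A\,\hat1\le\hat S:=\sum_{z\in\Lambda}\mu_z\ket z\bra z\le B\,\hat1
\label{frame}
\end{align}
for some $0<A\le B<\infty$.

All lattices have full rank, and $|L|$ is the cell volume of $L$. For $w=(\bs y,\bs k)$ we set $\omega(w,z):=\bs k\cdot\bs X-\bs y\cdot\bs P$. The dual lattice $L^\circ$ consists of all $w$ with $\omega(w,L)\subset2\pi\mathbb Z$. By Mahler's criterion~\cite{Cassels}, a family of lattices of fixed cell volume is relatively compact if and only if the lengths of their nonzero vectors have a common positive lower bound.

The letters $C$ and $c$ denote positive constants that may change from line to line. Suppose that all nonzero vectors of a lattice in $\mathbb R^n$ have length at least $R\ge R_0>0$. By comparing volumes, at most $(2j+3)^n$ of them are shorter than $(j+1)R$. Therefore
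\begin{align}
\sum_{w\ne0}e^{-c\sqrt{|w|}}\le\sum_{j\ge1}(2j+3)^ne^{-c\sqrt{jR}}\le C e^{-c\sqrt R},
\label{packing}
\end{align}
where $C$ depends only on $n$, $c$, and $R_0$.

\section{Uncertainty cell in phase space}\label{cell}

\subsection{Local norm}
Let $G_{\bs p}:=1+\bs p\bs p^{\rm t}$, whose inverse is $1-\bs p\bs p^{\rm t}/E_{\bs p}^2$. At leading order in large $\sigma$, the position and momentum covariances found in Ref.~\cite{OW} are $\sigma G_{\bs P}^{-1}/2$ and $G_{\bs P}/2\sigma$. This suggests the following norm for $w=(\bs y,\bs k)$, which we use for all $\sigma$:
\begin{align}
|w|_{\bs p}^2:=\frac1\sigma\,\bs y^{\rm t}G_{\bs p}\bs y+\sigma\,\bs k^{\rm t}G_{\bs p}^{-1}\bs k .
\end{align}
It is the Euclidean length of $D_{\bs p}w$, where $D_{\bs p}:=(G_{\bs p}/\sigma)^{1/2}\oplus(G_{\bs p}/\sigma)^{-1/2}$ is symplectic. Hence the volume of its unit ball does not depend on $\bs p$, and the Cauchy--Schwarz inequality gives
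\begin{align}
|\omega(w,v)|\le|w|_{\bs p}|v|_{\bs p},\qquad |w|_{\bs p}^2\ge2|\bs y\cdot\bs k|.
\label{CS}
\end{align}
Let $\rho$ be the relative rapidity of $p$ and $q$, so that $\cosh\rho=-p\cdot q$. Appendix~\ref{bounds} shows that
\begin{align}
|w|_{\bs q}\le e^\rho|w|_{\bs p},\qquad E_{\bs q}\le e^\rho E_{\bs p}.
\label{slow}
\end{align}

We also need to know how short a given $w$ can become as $\bs p$ varies. The choice $\bs p=t\bs k$ gives
\begin{align}
|w|_{t\bs k}^2\le\frac{\bs y^2+t^2(\bs y\cdot\bs k)^2}\sigma+\frac\sigma{t^2}.
\label{along}
\end{align}
Taking the infimum over $t$, and using Eq.~\eqref{CS} and $|w|_{\bs p}^2\ge\bs y^2/\sigma$, we find
\begin{align}
\frac23\Delta(w)\le\inf_{\bs p}|w|_{\bs p}^2\le2\Delta(w),\qquad
\Delta(w):=\frac{\bs y^2}\sigma+|\bs y\cdot\bs k|.
\label{Delta}
\end{align}

\subsection{Inner product}
For two momenta $p,q$ and a vector $y=(0,\bs y)$, we define
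\begin{align}
\Xi_\pm:=\sigma(p+q)\pm iy,\qquad
\delta:=\operatorname{Re}\|\Xi_\pm\|-2\sigma,\qquad
w:=(\bs y,\bs p-\bs q).
\end{align}
The number $\delta$ does not depend on the sign and is symmetric in $p$ and $q$. In Appendix~\ref{bounds} we prove that $\delta\ge0$ and that, for $n\ge0$,
\begin{align}
\cosh\frac\rho2\le1+\frac\delta{2\sigma},\qquad
|w|_{\bs p}^2\le16\,\delta\Bigl(1+\frac\delta{2\sigma}\Bigr)^3,\qquad
\bigl|\K_n(\|\Xi_\pm\|)\bigr|\le e^{-\delta}\K_n(2\sigma).
\label{three}
\end{align}
Put $b:=\max(1,1/\sigma)$. The second bound gives $\sqrt{|w|_{\bs p}}\le2b^{3/4}(1+\delta)$. Since $(1+\delta)e^{-\delta}\le2e^{-(1+\delta)/2}$, we obtain
\begin{align}
\Bigl(1+\frac\delta{2\sigma}\Bigr)e^{-\delta}\le\Phi\bigl(|w|_{\bs p}\bigr),\qquad
\Phi(t):=2b\exp\Bigl(-\frac{\sqrt t}{4b^{3/4}}\Bigr).
\label{Phi}
\end{align}
By symmetry the same holds with $|w|_{\bs q}$.

Now take $p=P$, $q=P'$, and $w=z-z'$. Equation~\eqref{master} gives $\braket{z|z'}=\K_\nu(\|\Xi_+\|)/\K_\nu(2\sigma)$, so that
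\begin{align}
|\braket{z|z'}|\le e^{-\delta}\le\Phi\bigl(|z-z'|_{\bs P'}\bigr).
\label{far}
\end{align}
In the opposite direction, Appendix~\ref{bounds} gives a $\kappa>0$, independent of $z$, such that
\begin{align}
|\braket{z|z'}|\ge\frac12\qquad\text{for all }z'\in U_z:=\{z':|z'-z|_{\bs P}\le\kappa\}.
\label{near}
\end{align}

\subsection{Fourier transform of the completeness relation}
Let $\psi(\bs p)$ be smooth with compact support. On that support $-p\cdot P\ge E_{\bs P}/2E_{\bs p}$ grows linearly in $|\bs P|$, and each derivative of $e^{\sigma p\cdot P}$ costs only a power of $E_{\bs P}$. Thus $\braket{z|\psi}$ is a Schwartz function of $z$. We define
\begin{align}
F(w):=M_\sigma^2\int\frac{\df^{2d}z}{(2\pi)^d}\,e^{i\omega(w,z)}|\braket{z|\psi}|^2 .
\end{align}
Write $|\braket{z|\psi}|^2$ as a double integral over $\bs p$ and $\bs q$. The $\bs X$ integral sets $\bs q=\bs p-\bs k$, and the $\bs P$ integral is the second one in Eq.~\eqref{master} with $\Xi=\Xi_-$. The result is
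\begin{align}
F(w)=\int\df^d\bs p\;\psi^*(\bs p)\,\psi(\bs q)\,
\frac{E_{\bs p}+E_{\bs q}}{2\sqrt{E_{\bs p}E_{\bs q}}}\,
\frac{\K_{\nu+1}(\|\Xi_-\|)}{\K_{\nu+1}(2\sigma)} .
\end{align}
The special case $F(0)=\|\psi\|^2$ is the completeness relation~\eqref{continuous}.

By Eq.~\eqref{slow}, the ratio of energies is at most $\cosh(\rho/2)$. By Eqs.~\eqref{three} and \eqref{Phi}, the product of the two fractions is then bounded both by $\Phi(|w|_{\bs p})$ and by $\Phi(|w|_{\bs q})$. Using $2|\psi(\bs p)\psi(\bs q)|\le|\psi(\bs p)|^2+|\psi(\bs q)|^2$, we arrive at our basic estimate:
\begin{align}
|F(w)|\le\int\df^d\bs p\,|\psi(\bs p)|^2\,\Phi\bigl(|w|_{\bs p}\bigr).
\label{key}
\end{align}
It suffices to prove the operator bounds below for such $\psi$. An upper bound extends to all states by Fatou's lemma, and the other bounds then extend by continuity.

\section{Completeness at arbitrarily low density}\label{low}
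Our first result is the following.
\begin{quote}
Fix a spacetime point $X$, a lattice $\Gamma\subset\mathbb R^d$, and any $P_{\min}\ge0$. The packets $\ket{X,\bs P}$ with $\bs P\in\Gamma$ and $|\bs P|>P_{\min}$ span a dense subspace of the one-particle space.
\end{quote}
The proof is of M\"untz type, as in Zalik's work on translates of a function~\cite{Zalik}.

By a translation we may take $X=0$. Let $\psi$ be orthogonal to all these packets, and set
\begin{align}
\Psi(P):=\int\frac{\df^d\bs p}{\sqrt{2E_{\bs p}}}\,e^{\sigma p\cdot P}\psi(\bs p).
\end{align}
Choose a nonzero $\bs P_1\in\Gamma$, with direction $\bs n$, and consider
\begin{align}
P(\lambda):=\Bigl(\frac{\lambda+\lambda^{-1}}2,\ \frac{\lambda-\lambda^{-1}}2\,\bs n\Bigr),\qquad\operatorname{Re}\lambda>0 .
\end{align}
With $\varphi:=\arg\lambda$, we have $\operatorname{Re}P(\lambda)=P(|\lambda|)\cos\varphi$. Hence $\Psi(P(\lambda))$ is holomorphic, and the Cauchy--Schwarz inequality and Eq.~\eqref{master} give
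\begin{align}
|\Psi(P(\lambda))|^2\le(2\pi)^\nu\K_\nu(2\sigma\cos\varphi)\,\|\psi\|^2\le C(\cos\varphi)^{-d}.
\end{align}
For $\operatorname{Re}\lambda>1$ we have $\cos\varphi>1/|\lambda|$, so $\lambda^{-d}\Psi(P(\lambda))$ is bounded in that half-plane. It vanishes at the real points $\lambda_j=E_{j\bs P_1}+j|\bs P_1|$ for all large integers $j$. As $\sum_j1/\lambda_j=\infty$, these zeros violate the Blaschke condition, and the function vanishes identically.

Thus $\Psi=0$ on the whole line through $\bs P_1$. Such lines are dense, so $\Psi=0$ on the mass shell by continuity.

The mass shell is a hyperbolic space, and $\Psi$ is the convolution of the square-integrable function $\sqrt{2E_{\bs p}}\,\psi$ with the radial kernel $e^{-\sigma\cosh\rho}$. The Fourier transform on this space turns the convolution into multiplication by the spherical transform of the kernel, and its Plancherel measure is absolutely continuous~\cite{Helgason}. The multiplier is entire in the spectral parameter, because the kernel decays faster than any exponential of $\rho$. It is nonzero at the parameter of the constant spherical function. Its real zeros are therefore isolated, and $\psi=0$. This completes the proof.

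\section{Stability on a lattice}\label{lattice}
We call a lattice $L\subset\mathbb R^{2d}$ \emph{admissible} if
\begin{align}
\inf_{(\bs X,\bs P)\in L\setminus\{0\}}\Bigl(\frac{\bs X^2}\sigma+|\bs X\cdot\bs P|\Bigr)>0 .
\label{admissible}
\end{align}
This property does not depend on $\sigma$ or on the scale of $L$. Our second result has three parts.
\begin{enumerate}
\item[(a)] If $L$ is admissible, there are $C,c>0$ such that, for $0<\ep\le1$,
\begin{align}
\biggl\|M_\sigma^2\frac{|\ep L|}{(2\pi)^d}\sum_{z\in\ep L}\ket z\bra z-\hat1\biggr\|\le Ce^{-c/\sqrt\ep}.
\label{latticebound}
\end{align}
\item[(b)] If $L$ is not admissible, $\sum_{z\in L}\ket z\bra z$ is unbounded. Moreover, no finite union of translates of $L$ gives a frame, for any weights.
\item[(c)] For $d=1$, a lattice with basis $(X_1,P_1),(X_2,P_2)$ is admissible if and only if $X_1\ne0$ and $X_2/X_1$ is badly approximable. For $d=2$, $L$ is admissible if and only if there are a real symmetric matrix $T$ and a $\gamma>0$ such that
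\begin{align}
\bs X\cdot\bs P+\bs X^{\rm t}T\bs X\in\gamma\mathbb Z\setminus\{0\}\qquad\text{on }L\setminus\{0\}.
\label{integral}
\end{align}
For $d\ge3$, no lattice is admissible.
\end{enumerate}

We begin with an observation. By Eq.~\eqref{Delta} and Mahler's criterion, $L$ is admissible exactly when the family of lattices $D_{\bs p}L$ is relatively compact. Duality is a homeomorphism of the space of lattices, and $(D_{\bs p}L)^\circ=D_{\bs p}L^\circ$. Hence $L$ is admissible if and only if $L^\circ$ is.

\subsection{Admissible lattice}
To prove (a), we apply the Poisson summation formula:
\begin{align}
M_\sigma^2\frac{|\ep L|}{(2\pi)^d}\sum_{z\in\ep L}|\braket{z|\psi}|^2=\|\psi\|^2+\sum_{w\in L^\circ\setminus\{0\}}F(w/\ep).
\end{align}
There is an $R_0>0$ with $|w|_{\bs p}\ge R_0$ for all $\bs p$ and all nonzero $w\in L^\circ$. By Eqs.~\eqref{key} and \eqref{packing}, the last sum is bounded in modulus by
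\begin{align}
\|\psi\|^2\sup_{\bs p}\sum_{w\in L^\circ\setminus\{0\}}\Phi\bigl(|w|_{\bs p}/\ep\bigr)\le Ce^{-c/\sqrt\ep}\|\psi\|^2 .
\end{align}
This is Eq.~\eqref{latticebound}.

\subsection{Non-admissible lattice}
To prove (b), we show that $L$ has both large clusters and large holes in the local norm.

First we find a cluster. Given an integer $J$, choose an integer $N$ with $J^2\sigma/N^2\le\kappa^2/2$. Then choose a nonzero $v=(\bs y,\bs k)\in L$ with $\Delta(v)$ so small that $J^2[\bs y^2+N^2(\bs y\cdot\bs k)^2]/\sigma\le\kappa^2/2$. By Eq.~\eqref{along}, the points $Nv,\dots,(N+J)v$ all lie in $U_{Nv}$. Equation~\eqref{near} gives $\sum_{z\in L}|\braket{z|Nv}|^2\ge(J+1)/4$, and $J$ is arbitrary.

Next we find a hole in a union $\Lambda$ of $n$ translates of $L$. As $L^\circ$ is not admissible, there are a nonzero $w=(\bs y,\bs k)\in L^\circ$ and a $\bs P_0$ with $|w|_{\bs P_0}$ as small as we like. We may assume $\bs k\ne0$, since otherwise $|w|_{\bs P_0}\ge|w|_{\bs0}$, which is bounded below on $L^\circ\setminus\{0\}$. On $\Lambda$, the function $\omega(w,\cdot)$ takes at most $n$ values modulo $2\pi$. Choose $z_0=(\bs X_0,\bs P_0)$ so that $\omega(w,z_0)$ is at least $\pi/n$ away from all of them. By Eq.~\eqref{CS},
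\begin{align}
|z-z_0|_{\bs P_0}\ge R:=\frac\pi{n|w|_{\bs P_0}}\qquad\text{for all }z\in\Lambda,
\end{align}
and $R$ can be made arbitrarily large.

It remains to show that a frame cannot have such holes; see Ref.~\cite{Speckbacher} for estimates of this kind for wavelets. Suppose that Eq.~\eqref{frame} holds. Its upper bound and Eq.~\eqref{near} give
\begin{align}
\sum_{z\in\Lambda:\ z'\in U_z}\mu_z\le4B\qquad\text{for every }z'.
\label{overlap}
\end{align}
Let $\delta_z$ and $\rho_z$ be the values of $\delta$ and $\rho$ for the pair $z,z_0$. For $z'\in U_z$, Eqs.~\eqref{slow} and \eqref{three} give
\begin{align}
|z'-z_0|_{\bs P_0}\le|z-z_0|_{\bs P_0}+\kappa e^{\rho_z}\le C(1+\delta_z)^2 .
\end{align}
Combining this with Eq.~\eqref{far}, we get, for every $z'\in U_z$,
\begin{align}
|\braket{z|z_0}|^2\le e^{-2\delta_z}\le C\,\Phi(R)\exp\Bigl(-c\sqrt{|z'-z_0|_{\bs P_0}}\Bigr).
\end{align}
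We average over $z'\in U_z$, recalling that all $U_z$ have the same volume, and sum with the weights. Equation~\eqref{overlap} then yields
\begin{align}
A\le\bra{z_0}\hat S\ket{z_0}\le CB\,\Phi(R)\int\df^{2d}z'\exp\Bigl(-c\sqrt{|z'-z_0|_{\bs P_0}}\Bigr).
\end{align}
The integral is finite, and it does not depend on $z_0$ because $\det D_{\bs P_0}=1$. Letting $R\to\infty$ contradicts $A>0$.

\subsection{Classification}
We now prove (c). Let $d=1$. If $X_1=0$, the first basis vector violates Eq.~\eqref{admissible}. Otherwise put $\alpha:=X_2/X_1$. The lattice point with coefficients $n_1,n_2$ has
\begin{align}
X=X_1(n_1+n_2\alpha),\qquad XP=\frac{P_1}{X_1}X^2\pm|L|\,n_2(n_1+n_2\alpha).
\end{align}
Thus $\Delta$ is comparable to $(n_1+n_2\alpha)^2+|n_2(n_1+n_2\alpha)|$. This stays away from zero exactly when $\inf_{n_2\ne0}|n_2(n_1+n_2\alpha)|>0$, which is the definition of a badly approximable number.

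For $d\ge2$ we use two theorems on nondegenerate indefinite quadratic forms.
\begin{itemize}
\item Margulis~\cite{Margulis}: a real form in at least three variables that is not a multiple of a rational form takes values of arbitrarily small modulus at nonzero integer vectors.
\item Meyer~\cite{Serre}: a rational form in at least five variables vanishes at some nonzero integer vector.
\end{itemize}
Let $L$ be admissible, with infimum $\Delta_0$ in Eq.~\eqref{admissible}, and put $Q:=\bs X\cdot\bs P$. As is usual in Diophantine approximation~\cite{Dani}, we move $L$ by the flow $g_t(\bs X,\bs P):=(e^t\bs X,e^{-t}\bs P)$. It preserves $Q$ and the volume, and
\begin{align}
e^{-2t}\bs X^2/\sigma+|Q|\ge\Delta_0\qquad\text{on }g_tL\setminus\{0\}.
\end{align}
By Mahler's criterion, the lattices $g_tL$ with $t\ge0$ stay in a compact set. Their set $\Omega$ of limit points as $t\to\infty$ is therefore nonempty, compact, and connected. Passing to the limit, we find
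\begin{align}
|Q|\ge\Delta_0\qquad\text{on }L'\setminus\{0\},\text{ for every }L'\in\Omega .
\label{limit}
\end{align}
By Margulis's theorem, $Q$ is a multiple of a rational form in a basis of $L'$. If $d\ge3$, Meyer's theorem gives a nonzero point of $L'$ with $Q=0$, contradicting Eq.~\eqref{limit}. Hence no lattice is admissible for $d\ge3$.

For $d=2$, Appendix~\ref{two} derives Eq.~\eqref{integral} from Eq.~\eqref{limit}. Conversely, Eq.~\eqref{integral} gives $\gamma\le|Q|+\|T\|\bs X^2$, which implies admissibility. An example is $\bs X=\bs n+\sqrt3\,\bs l$ and $\bs P=\bs n-\sqrt3\,\bs l$ with $\bs n,\bs l\in\mathbb Z^2$. Here $Q=\bs n^2-3\bs l^2$ has no nontrivial zero, by descent modulo 3.

\section{Completeness relation on a quasicrystal}\label{quasi}
Meyer's theorem does not apply over $\mathbb Q(\sqrt2)$, where an indefinite form can have a definite Galois conjugate and so no nontrivial zero. This is the device behind the construction of cocompact arithmetic groups~\cite{Borel}. We use it to choose the centers.

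\subsection{Construction}
Let $\theta:=2^{1/4}$. To each polynomial $\bs f(t)=\sum_{j=0}^3\bs n_jt^j$ with $\bs n_j\in\mathbb Z^d$ we assign
\begin{align}
z=(\bs X,\bs P):=\ep\Bigl(\sqrt\sigma\,\bs f(\theta),\ \frac{\bs f(-\theta)}{\sqrt\sigma}\Bigr),\qquad
\bs W:=\bs f(i\theta)\in\mathbb C^d .
\end{align}
The quasicrystal is the cut-and-project set
\begin{align}
\Lambda_\ep:=\{z:|\bs W|\le1\}.
\end{align}
The pairs $(z,\bs W)$ form a lattice in $\mathbb R^{2d}\times\mathbb C^d$ of cell volume $V_\ep=(16\sqrt2\,\ep^2)^d$. The point $z$ determines $\bs f$, because $t^4-2$ is irreducible, and the values of $\bs W$ are dense. By the density formula for such sets~\cite{BG}, the number of points of $\Lambda_\ep$ per Planck cell $(2\pi)^d$ is
\begin{align}
\mathcal N_\ep=\frac{(2\pi)^d}{V_\ep}\,\frac{\pi^d}{d!}.
\end{align}

Let $h_0(\bs W)$ be proportional to $\exp[-1/(1-|\bs W|^2)]$ for $|\bs W|<1$ and zero elsewhere, with unit integral. Our third result is that, for every $d\ge1$ and all sufficiently small $\ep$,
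\begin{align}
\biggl\|M_\sigma^2\frac{V_\ep}{(2\pi)^d}\sum_{z\in\Lambda_\ep}h_0(\bs W)\ket z\bra z-\hat1\biggr\|&\le C\exp\bigl(-c\,\ep^{-1/4}\bigr),
\label{smooth}\\
\biggl\|\frac{M_\sigma^2}{\mathcal N_\ep}\sum_{z\in\Lambda_\ep}\ket z\bra z-\hat1\biggr\|&\le C\,\ep\ln^4\frac1\ep .
\label{equal}
\end{align}
In particular, both sums are frames for small $\ep$. If $\sigma m^2\ge1$, the constants and the allowed range of $\ep$ depend only on $d$.

\subsection{Dual lattice}
Put $\bs\alpha_\pm:=\bs n_0\pm\sqrt2\,\bs n_2$ and $\bs\beta_\pm:=\bs n_1\pm\sqrt2\,\bs n_3$. Then
\begin{align}
\bs f(\theta)\cdot\bs f(-\theta)=\bs\alpha_+^2-\sqrt2\,\bs\beta_+^2,\qquad
|\bs f(i\theta)|^2=\bs\alpha_-^2+\sqrt2\,\bs\beta_-^2 .
\end{align}
These are conjugate elements of $\mathbb Z[\sqrt2]$, and the second is positive for $\bs f\ne0$. Their product is thus a nonzero integer:
\begin{align}
|\bs f(\theta)\cdot\bs f(-\theta)|\;|\bs f(i\theta)|^2\ge1 .
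\label{norm}
\end{align}
Together with Eq.~\eqref{CS}, this shows that distinct points of $\Lambda_\ep$ are at least $\ep/\sqrt2$ apart in every local norm.

Let $\bs g(t)=\sum_{j=0}^3\bs l_jt^j$ be a second integer polynomial. Summing over the four roots of $\tau^4=2$ gives
\begin{align}
\sum_{j=0}^3\bs n_j\cdot\bs l_{3-j}=\sum_\tau\frac{\bs f(\tau)\cdot\bs g(\tau)}{4\tau^3},
\end{align}
and the left-hand side is a unimodular pairing. With respect to $\omega(w,z)+\operatorname{Re}(\bs\xi\cdot\bs W)$, the dual lattice therefore consists of the pairs $(w,\bs\xi)$ with
\begin{align}
\bs y=\frac{\chi\sqrt\sigma}\ep\,\bs g(-\theta),\qquad
\bs k=\frac\chi{\ep\sqrt\sigma}\,\bs g(\theta),\qquad
\bs\xi=2i\chi\,\bs g(i\theta),\qquad
\chi:=\frac\pi{2\theta^3}.
\end{align}
For $\bs g\ne0$, Eq.~\eqref{norm} gives $|\bs y\cdot\bs k|\,|\bs\xi|^2\ge\pi^4/(32\ep^2)$. Hence, for every $\bs p$ and every $\eta>0$,
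\begin{align}
|w|_{\bs p}^2+\eta^2|\bs\xi|^2\ge2|\bs y\cdot\bs k|+\eta^2|\bs\xi|^2\ge\frac{\pi^2\eta}{2\ep}.
\label{gap}
\end{align}
This bound, uniform in the momentum, takes the place of admissibility.

\subsection{Poisson summation}
Let $\ep\le\eta\le1$. Let $h\ge0$ be a smooth function of compact support on $\mathbb C^d$ whose Fourier transform obeys $|\tilde h(\bs\xi)|\le Ce^{-c\sqrt{\eta|\bs\xi|}}$. Poisson summation on $\mathbb R^{2d}\times\mathbb C^d$ gives
\begin{align}
M_\sigma^2\frac{V_\ep}{(2\pi)^d}\sum_{\bs f}h(\bs W)|\braket{z|\psi}|^2
=\|\psi\|^2\int h+\sum_{\bs g\ne0}\tilde h(\bs\xi)F(w).
\label{Poisson}
\end{align}
By Eqs.~\eqref{key}, \eqref{gap}, and \eqref{packing}, the last sum is bounded in modulus by
\begin{align}
C\|\psi\|^2\sup_{\bs p}\sum_{\bs g\ne0}\exp\Bigl[-c\bigl(|w|_{\bs p}^2+\eta^2|\bs\xi|^2\bigr)^{1/4}\Bigr]
\le Ce^{-c(\eta/\ep)^{1/4}}\|\psi\|^2 .
\label{error}
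\end{align}
The function $h_0$ is of Gevrey class 2, so it satisfies the assumption with $\eta=1$. This proves Eq.~\eqref{smooth}.

For equal weights, take $\eta<1$, and let $h_\pm$ be the convolution of $\eta^{-2d}h_0(\bs W/\eta)$ with the indicator function of the ball of radius $1\pm\eta$. These functions satisfy the assumption with constants independent of $\eta$. They bound the indicator of the unit ball from above and below, and $\int h_\pm=(1\pm\eta)^{2d}\pi^d/d!$. Every term on the left of Eq.~\eqref{Poisson} is nonnegative, so the norm in Eq.~\eqref{equal} is at most $C\eta+Ce^{-c(\eta/\ep)^{1/4}}$. The choice $\eta=\ep\,[c^{-1}\ln(1/\ep)]^4$ proves Eq.~\eqref{equal}.

The width has entered these estimates only through $\Phi$, which does not depend on $\sigma$ when $\sigma\ge1$. This gives the stated uniformity.

\subsection{Expansion of scalar field}
Let $\hat S=\sum_z\mu_z\ket z\bra z$ be either of the normalized sums above, with $\varepsilon:=\|\hat S-\hat1\|<1$. The dual packets $\ket{\tilde z}:=\sum_{j\ge0}(\hat1-\hat S)^j\ket z$ differ from $\ket z$ by at most $\varepsilon/(1-\varepsilon)$ in norm. They give the exact discrete completeness relation
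\begin{align}
\sum_{z\in\Lambda_\ep}\mu_z\ket{\tilde z}\bra z=\hat1 .
\end{align}
With the packet annihilation operators $\widehat{\mathcal A}_z:=\int\df^d\bs p\braket{z|\bs p}\widehat a_{\bs p}$, the free field becomes
\begin{align}
\widehat\phi(x)=\sum_{z\in\Lambda_\ep}\mu_z\Bigl[\phi_z(x)\widehat{\mathcal A}_z+\text{h.c.}\Bigr],\qquad
\phi_z(x):=\int\frac{\df^d\bs p\;e^{ip\cdot x}}{(2\pi)^{d/2}\sqrt{2E_{\bs p}}}\braket{\bs p|\tilde z}.
\end{align}
After smearing in $x$, the sum converges on states of finite particle number. Indeed, on the $n$-particle subspace, the operator that annihilates $\psi$ has norm at most $\sqrt n\,\|\psi\|$.

\section{Summary and discussion}
We have reduced the continuous completeness of the Lorentz-invariant wave packets to discrete sets. For spanning the one-particle space, one position and an arbitrarily coarse momentum lattice are enough.

For stability, the centers must fit the Lorentz-contracted uncertainty cell at every momentum. We have shown that a lattice can do so only for $d\le2$, and have classified the lattices that do. In $3+1$ dimensions every periodic set fails, whereas the quasicrystal $\Lambda_\ep$ gives a nearly tight frame and a discrete expansion of the field.

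We have not determined the least density at which a frame exists, nor optimized the error exponents. The set $\Lambda_\ep$ is attached to a hyperplane, and a Lorentz transformation maps it to another frame rather than to itself. A natural next step is to treat the spinor packets of Ref.~\cite{OW2}.

\appendix
\section*{Appendix}

\section{Bounds on master integral}\label{bounds}

\subsection{Variation of local norm}
The metric induced on the mass shell is $\df\bs p^{\rm t}G_{\bs p}^{-1}\df\bs p$, and $\rho$ is its geodesic distance. Along a curve of unit speed, both $|\bs n\cdot\dot{\bs p}|$ and $|\bs n\cdot\bs p|$ are at most $(\bs n^{\rm t}G_{\bs p}\bs n)^{1/2}$, for any $\bs n\ne0$. The logarithmic derivative of $\bs n^{\rm t}G_{\bs p}\bs n=\bs n^2+(\bs n\cdot\bs p)^2$ thus has modulus at most 2, and
\begin{align}
e^{-2\rho}G_{\bs p}\le G_{\bs q}\le e^{2\rho}G_{\bs p}.
\label{G}
\end{align}
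The same holds for the inverses. As the largest eigenvalue of $G_{\bs p}$ is $E_{\bs p}^2$, Eq.~\eqref{slow} follows.

\subsection{Distant centers}
Write $p+q=su$, where $s=2\cosh(\rho/2)$ and $u$ is the on-shell midpoint of $p$ and $q$. Then
\begin{align}
\|\Xi_\pm\|^2=\sigma^2s^2+\bs y^2\mp2i\sigma s\,\bs y\cdot\bs u .
\label{Xi}
\end{align}
With $r:=\operatorname{Re}\|\Xi_\pm\|=2\sigma+\delta$, the real and imaginary parts of this equation give
\begin{align}
r^2=\sigma^2s^2+\bs y^2+\frac{\sigma^2s^2}{r^2}(\bs y\cdot\bs u)^2 .
\end{align}
Hence $r\ge\sigma s\ge2\sigma$. This proves $\delta\ge0$ and the first bound in Eq.~\eqref{three}.

Let $\bs k=\bs p-\bs q$. From $(p-q)\cdot u=0$ we get $E_{\bs p}-E_{\bs q}=\bs k\cdot\bs u/u^0$, so that $s^2-4=(p-q)^2=\bs k^{\rm t}G_{\bs u}^{-1}\bs k$. Using $\sigma s\le r$, we find
\begin{align}
r^2-4\sigma^2=\sigma^2\bs k^{\rm t}G_{\bs u}^{-1}\bs k+\bs y^2+\frac{\sigma^2s^2}{r^2}(\bs y\cdot\bs u)^2\ge\frac{\sigma^3s^2}{r^2}|w|_{\bs u}^2 .
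\end{align}
Equation~\eqref{slow} gives $|w|_{\bs p}\le e^{\rho/2}|w|_{\bs u}\le s|w|_{\bs u}$. Therefore
\begin{align}
|w|_{\bs p}^2\le\frac{r^2(r^2-4\sigma^2)}{\sigma^3}=16\,\delta\Bigl(1+\frac\delta{2\sigma}\Bigr)^2\Bigl(1+\frac\delta{4\sigma}\Bigr),
\end{align}
which implies the second bound.

The third follows from the representation~\cite{DLMF}
\begin{align}
\K_n(\zeta)=\frac{\sqrt\pi}{2^n\Gamma(n+\frac12)}\int_1^\infty\df t\,(t^2-1)^{n-\frac12}e^{-\zeta t},
\end{align}
valid for $n>-1/2$ and $\operatorname{Re}\zeta>0$, because $|e^{-\|\Xi_\pm\|t}|\le e^{-\delta}e^{-2\sigma t}$ for $t\ge1$.

\subsection{Nearby centers}
Suppose that $|w|_{\bs p}\le\kappa<\sqrt\sigma$. Let $\ell(t)$ be the length, on the mass shell, of the segment from $\bs p$ to $\bs p-t\bs k$. Equation~\eqref{G} gives $\dot\ell\le e^\ell\kappa/\sqrt\sigma$, and so $e^{-\rho}\ge e^{-\ell(1)}\ge1-\kappa/\sqrt\sigma$. We also have $\bs y^2+(\bs y\cdot\bs u)^2\le\sigma e^\rho\kappa^2$.

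By Eq.~\eqref{Xi}, $\|\Xi_\pm\|$ therefore tends to $2\sigma$ as $\kappa\to0$, uniformly in $\bs p$. The inner product then tends to 1 uniformly, which proves Eq.~\eqref{near}.

\section{Admissible lattices in two dimensions}\label{two}
We continue from Eq.~\eqref{limit} with $d=2$. In a basis of $L'\in\Omega$, Margulis's theorem gives $Q=\gamma q$, where the form $q$ has coprime integer coefficients and $\gamma>0$ depends only on $L'$.

We first show that $\gamma$ is constant on $\Omega$. Taking determinants gives $\gamma^4\det q=|L|^2\det Q$, so $\gamma$ has only countably many values. Each level set of $\gamma$ is closed: along a convergent sequence of bases, coefficients that lie in a fixed $\gamma\mathbb Z$ are eventually constant. By Sierpi\'nski's theorem~\cite{Engelking}, a compact connected Hausdorff space is not the union of countably many, and at least two, disjoint nonempty closed sets. Thus there is only one level set.

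Since $g_tL$ approaches the compact set $\Omega$, there are linear maps $H_t\to1$ with $H_tg_tL\in\Omega$. The form $Q_t:=Q\circ H_tg_t$ maps $L\setminus\{0\}$ into $\gamma\mathbb Z\setminus\{0\}$.

Let $t$ be large and $|t-t'|\le1$. By compactness, $L$ has a basis whose images under $g_t$ and $g_{t'}$ have lengths bounded independently of $t$. In that basis, the coefficients of both $Q_t$ and $Q_{t'}$ differ from those of $Q$ by $o(1)$. They also lie in $\gamma\mathbb Z$, so they coincide. Hence $Q_t$ equals a fixed form $Q_\infty$ for all large $t$.

Write $Q_\infty=\bs X^{\rm t}T\bs X+\bs X^{\rm t}T'\bs P+\bs P^{\rm t}T''\bs P$, with $T$ and $T''$ symmetric. Then
\begin{align}
e^{-2t}\bs X^{\rm t}T\bs X+\bs X^{\rm t}T'\bs P+e^{2t}\bs P^{\rm t}T''\bs P=Q_\infty\circ g_{-t}=Q\circ H_t\to Q .
\end{align}
This forces $T'=1$ and $T''=0$, which is Eq.~\eqref{integral}.

\end{document}
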